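# A Positive Recurrent Queueing Network with Divergent Fluid Limits and Infinite Mean Queue Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a multiclass queueing network, jobs of several classes compete for service at a finite number of stations. With Poisson arrivals, exponential service times and preemptive static priorities, the queue lengths form a countable state Markov chain. A basic problem is to decide when this chain is positive recurrent.

The usual approach is through fluid limits, which describe the network started with many jobs. If they all drain, the network is positive recurrent and its stationary queue lengths have all moments. Bramson showed that the fluid model equations of a positive recurrent network can have a divergent solution. This leaves open whether such a network can itself diverge on the fluid scale with high probability, and whether its stationary queues can be heavy tailed.

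We show that both can happen. We give a family of subcritical priority networks, with 3 stations and 12 classes, that are positive recurrent although, from an open set of initial directions, every fluid limit diverges linearly almost surely. For any $0<r<r'$, the parameters can be chosen so that the stationary number of jobs has a finite moment of order $r$ and an infinite moment of order $r'$. In particular, its mean can be infinite.

## 1. Introduction

We study open multiclass queueing networks with single-server stations. Each class $k$ belongs to one station. Jobs enter class $k$ from outside according to a Poisson process of rate $\alpha_k\ge0$, and have exponential service times of mean $m_k>0$. After service, a class $k$ job joins class $l$ with probability $P_{kl}$, and otherwise leaves. Each station ranks its classes and always serves the highest ranked nonempty one, preempting when necessary. We call such a system a *Markovian priority network*.

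The queue lengths $Z_k(\cdot)$ satisfy

$$Z_k(t)=Z_k(0)+E_k(t)+\sum_l\Phi_{lk}\big(S_l(T_l(t))\big)-S_k(T_k(t)).\tag{1.1}$$

Here $E_k$ and $S_k$ are Poisson processes of rates $\alpha_k$ and $1/m_k$. The variable $\Phi_{lk}(n)$ counts how many of the first $n$ departures from $l$ go to $k$, and $T_k(t)$ is the time spent serving $k$ by time $t$. The arrival processes, service processes and routing decisions are independent.

Let $\lambda$ solve $\lambda=\alpha+P^T\lambda$. The network is *subcritical* if the sum of $\lambda_km_k$ over the classes of each station is less than 1. It is *positive recurrent* if, from every state, the expected time to empty is finite. It then has a unique stationary distribution $\pi$.

Write $|z|=\sum_kz_k$. A *fluid limit* is a weak limit $\bar Z$, for uniform convergence on compact sets, of processes

$$Z(|z^n|t)/|z^n|,\qquad Z(0)=z^n,\quad |z^n|\to\infty.\tag{1.2}$$

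Fluid limits solve a deterministic analog of (1.1), called the *fluid model*, which may also have other solutions. The principal tool for proving positive recurrence is the following result, due to Rybko and Stolyar [15], Dai [4], and Dai and Meyn [7].

**Theorem 1.1.** *Suppose that, for some $t_0$, every fluid limit of a Markovian priority network vanishes on $[t_0,\infty)$. Then the network is positive recurrent, and all moments of $\pi$ are finite.*

Partial converses were given by Meyn [13], Dai [5], and Puhalskii and Rybko [14], under additional hypotheses on the way the fluid paths grow. Gamarnik and Hasenbein [9] gave a converse for two stations in which the policy may be chosen freely.

In the other direction, Bramson [1] constructed a positive recurrent priority network whose fluid model is unstable. That example rests on the difference between fluid model solutions and fluid limits. Dai, Hasenbein and Vande Vate [6] showed that, under nonpreemptive priorities, stability can depend on more than the means of the distributions. Gamarnik and Meyn [10] designed a policy under which the stationary tail is heavier than exponential, though the fluid limits drain and all moments are finite. See [2] for a general account.

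To our knowledge, two questions about Markovian priority networks have remained open.

1. Can a positive recurrent network have a fluid limit that diverges with probability one?
2. Can a positive recurrent network have an infinite stationary mean queue length?

We answer both affirmatively. Our networks have stations $0,1,2$ and classes $a_i,b_i,c_i,d_i,e_i,f_i$, for $i=1,2$. The classes are placed as follows.

| Station | Classes, from highest to lowest priority |
|---|---|
| 0 | $b_1,\ b_2,\ c_1,\ c_2$ |
| 1 | $f_2,\ d_1,\ e_1,\ a_1,\ a_2$ |
| 2 | $f_1,\ d_2,\ e_2$ |

There are two parameters, $\gamma\in(\frac78,1)$ and a small $\varepsilon>0$. Jobs arrive from outside at each of $a_1,a_2$ at rate $\frac12$. They move according to

$$a_i\to b_i\to c_i,\qquad d_i\to e_i\to f_i.\tag{1.3}$$

A job leaving $c_i$ goes to $d_i$ with probability $\frac12+\varepsilon$, and to $d_{3-i}$ otherwise. A job leaving $f_i$ goes to $a_i$ with probability $\varepsilon^3$, and leaves the network otherwise. The mean service times do not depend on $i$:

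$$m_a=m_e=\varepsilon^2,\quad m_b=1-\varepsilon,\quad m_c=\varepsilon^3,\quad m_d=(2\gamma-\tfrac14)\varepsilon,\quad m_f=\tfrac12\varepsilon.\tag{1.4}$$

Every class has $\lambda_k=1/(2-2\varepsilon^3)$. Station 0 therefore has load $(1-\varepsilon+\varepsilon^3)/(1-\varepsilon^3)<1$, and the other loads are of order $\varepsilon$. So the network is subcritical.

Our main result is the following.

**Theorem 1.2.** *Let $0<r<r'$. There is a $\gamma\in(\frac78,1)$ such that, for all small enough $\varepsilon$, the network above has these properties.*

*(a) It is positive recurrent, with*

$$\sum_z|z|^r\pi(z)<\infty,\qquad\sum_z|z|^{r'}\pi(z)=\infty.$$

*(b) For some $\delta>0$, as $|z|\to\infty$ through states with $z_{b_1}\ge\frac34|z|$,*

$$P_z\big(|Z(t)|\ge\delta(|z|+t)\text{ for all }t\le|z|^{1+\delta}\big)\to1.$$

*(c) If the mean service time of $d_1$ is multiplied by $1+\kappa$, for any $\kappa\in(0,\varepsilon]$, the network becomes transient.*

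By (b), every fluid limit with $\bar Z_{b_1}(0)>\frac34$ satisfies $|\bar Z(t)|\ge\delta(1+t)$ for all $t$, almost surely. Taking $r'=1$ in (a) gives an infinite stationary mean. Part (c) shows that the example is not generic, and that the set of positive recurrent parameter values of a priority network need not be open. We do not address whether (a) and (b) can hold on an open set of parameters.

### Sketch of positive recurrence

The main idea comes from Bramson's example [3] of a positive recurrent reflecting Brownian motion with a divergent fluid path. There, divergence continues only while one coordinate keeps a lead over several others. The fluid path keeps the lead forever. The Brownian fluctuations erase it in finite expected time, and a Foster argument, with different powers for different coordinates, gives positive recurrence.

That construction does not carry over directly. Its coordinates stay positive for arbitrarily long times, whereas a station of a subcritical network empties within a time proportional to the initial population. We instead use an oscillating network, and pass the lead from each oscillation to the next.

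While the $b$ classes are nonempty, jobs collect in the $c$ classes. When the $b$ classes empty, this batch, of size $N$ say, is released and split almost evenly between $d_1$ and $d_2$. Station 1 is then occupied, new arrivals are held in the $a$ classes, and station 0 stands idle. Since station 0 has spare capacity of only about $\varepsilon$, a stoppage of length $v$ produces a next batch of size about $v/\varepsilon$.

The length of the stoppage is decided by a race between $d_1$ and $d_2$. The classes $e_i,f_i$ are arranged as in the network of Rybko and Stolyar [15], so that the winner locks out the loser.

- If $d_2$ finishes first, the work of $f_2$ is added to the stoppage. The batch is multiplied by about $\gamma+\frac18>1$.
- If $d_1$ finishes first, that work is done after station 0 has resumed. The batch is multiplied by about $\gamma-\frac18<1$.

The race is biased by the *lead* $x=Z_{c_1}-Z_{c_2}$, and the next lead is $2\varepsilon^4x$ plus noise of order $\sqrt N$. On the fluid scale a positive lead stays positive, so $d_2$ always wins and the batches grow geometrically. In the network, the noise eventually overtakes the lead. Each race is then close to a fair coin toss, and the mean factor is about $\gamma<1$. Because the batches grow by less than a factor of 2, a single competitor suffices to end a run of growth in finite expected time; four are used in [3].

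Products of random factors have power tails, as in Kesten [11], and this accounts for the moments in (a). Random fluid limits appear for polling systems in Foss and Kovalevskii [8]. MacPhee et al. [12] obtained moment thresholds for polling systems whose parameters are repeatedly resampled. Here the parameters are fixed, and the network generates the random factors itself.

Section 2 gives elementary bounds on (1.1). Section 3 analyzes the race and gives the form of Foster's criterion that we need. Section 4 states two propositions on a single oscillation and deduces Theorem 1.2 from them. The propositions are proved in Section 5.

## 2. Basic estimates

Throughout, $Z(0)=z$, $N=|z|$ and $h=N^{1/8}$. We abbreviate $Z_a=Z_{a_1}+Z_{a_2}$, and similarly for the other letters and for $z$ and $T$. We write $E_i$ for $E_{a_i}$ and set $E=E_1+E_2$. The six classes $d_i,e_i,f_i$ form the *core*.

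We first fix $\gamma$, then take $\varepsilon$ small, and then take $N$ large. The constants in $O(\varepsilon^j)$ and $O(\varepsilon^jN)$ are absolute. Those in $O(h)$ and $O(N^{-1/4})$ may depend on the parameters of the network, but not on $z$. In particular, $O(h)$ can be absorbed into $O(\varepsilon^jN)$.

Let $G$ be the event that each of the processes $X=E_i,S_k,\Phi_{kl}$ satisfies

$$|X(v)-X(u)-\mu(v-u)|\le\varepsilon^5\mu(v-u)+N^{1/10},\qquad0\le u\le v\le N^2.\tag{2.1}$$

Here $\mu$ is the rate of $X$. For $\Phi_{kl}$, the rate is $P_{kl}$ and the arguments are integers.

**Lemma 2.1.** *For large $N$, $P(G^c)\le\exp(-N^{1/20})$.*

*Proof.* If $Y$ is Poisson or binomial, Chernoff's bound gives

$$P(|Y-EY|>\varepsilon^5EY+w)\le2\exp(-\delta w)$$

for all $w\ge0$, with $\delta>0$ depending only on $\varepsilon$. Apply this with $w=\frac12N^{1/10}$ to the intervals with integer endpoints, and sum. The other intervals are handled by monotonicity. ∎

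We only consider times up to $3N/\varepsilon$, so the arguments of the processes in (1.1) stay below $N^2$ on $G$. Thus, on $G$, a class $k$ that is served for a total time $u$ within some time interval completes

$$(1+O(\varepsilon^5))\,u/m_k+O(h)\tag{2.2}$$

jobs in that interval. We use this in both directions, to convert service time into completions and completions into service time. We use the analogous bounds for arrivals and routing in the same way.

**Lemma 2.2.** *On $G$, the following hold up to time $3N/\varepsilon$.*

*(a) At most $(1+5\varepsilon^2)u+O(h)$ jobs enter the $a$ classes during an interval of length $u$.*

*(b) $T_b(t)\le z_a+z_b+(1-\frac12\varepsilon)t+O(h)$.*

*(c) Stations 1 and 2 together work for a time $O(\varepsilon N)$ during $[0,N]$.*

*Proof.* In time $u$, the two $f$ classes complete at most $4(1+\varepsilon^5)u/\varepsilon+O(h)$ jobs. So at most $4(1+\varepsilon^5)^2\varepsilon^2u+O(h)$ jobs are fed back. Adding the external arrivals gives (a).

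By (a), the $b$ classes complete at most $z_a+z_b+(1+5\varepsilon^2)t+O(h)$ jobs by time $t$. Since $m_b=1-\varepsilon$, (b) follows from (2.2).

A job visits each class at most once between successive entries to the $a$ classes. By (a), each class therefore completes at most $3N$ jobs by time $N$. All means at stations 1 and 2 are $O(\varepsilon)$, which gives (c). ∎

## 3. A race between two queues and Foster's criterion

### The race

A state $z$ is *clean* if the core and the $b$ classes are empty and $z_a\le|z|^{1/8}$. For any state, set $x(z)=z_{c_1}-z_{c_2}$. For the initial state, we write

$$x=x(z),\qquad y=|x|/\sqrt N.$$

Suppose $z$ is clean. Among the first $z_{c_1}$ departures from $c_1$ and the first $z_{c_2}$ departures from $c_2$, let $k_j$ be the number routed to $d_j$. Let $W_j$ be the sum of the first $k_j$ service times of $d_j$. On $G$,

$$k_j=(\tfrac12+O(\varepsilon))N,\qquad W_j=(\gamma-\tfrac18)\varepsilon N+O(\varepsilon^2N).\tag{3.1}$$

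The two clear outcomes of the race are

$$F_+=G\cap\{W_1-W_2\ge N^{1/4}\},\qquad F_-=G\cap\{W_2-W_1\ge N^{1/4}\}.$$

The noise in the next lead will be bounded by

$$\Xi=\max_{t\le2N}|E_1(t)-E_2(t)|+\sum_{i=1}^2\max_{n\le2N}|\Phi_{f_ia_i}(n)-\varepsilon^3n|+|k_1-k_2-2\varepsilon x|.$$

**Proposition 3.1.** *For clean $z$,*

$$P(F_+\cup F_-)\ge1-O(N^{-1/4}),\qquad|P(F_\pm)-\tfrac12|\le\varepsilon y+O(N^{-1/4}).\tag{3.2}$$

*If $x\ge N^{3/4}$, then $P(F_+)\ge1-O(N^{-1/4})$. Also, for an absolute constant $C_1$,*

$$E[\Xi^2]\le C_1N.\tag{3.3}$$

*Proof.* The difference $W_1-W_2$ is distributed as a sum of $z_c$ independent terms. Each term is an exponential variable of mean $m_d$ with an independent sign. The sign is positive with probability $\frac12+\varepsilon$ for $z_{c_1}$ of the terms, and with probability $\frac12-\varepsilon$ for the others. The sum has mean $2\varepsilon m_dx$ and variance $(2-4\varepsilon^2)m_d^2z_c$.

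Let $\Psi$ be the standard normal distribution function. Since $z_c\ge N-h$, the Berry–Esseen theorem and Lemma 2.1 give

$$P(F_\pm)=\Psi\left(\frac{\pm2\varepsilon x}{\sqrt{(2-4\varepsilon^2)z_c}}\right)+O(N^{-1/4}).$$

The claims about $F_\pm$ follow. For (3.3), apply Doob's inequality to the maxima. The last term of $\Xi$ is the absolute value of a centered sum of at most $N$ independent signs. ∎

### Foster's criterion

We use a version of Foster's criterion with random times, as in [3], and include a running cost. The *cost* of a time interval is the integral of $1+|Z(t)|^r$ over it.

**Proposition 3.2.** *Let $V\ge0$ be a function of at most polynomial growth. Suppose there are $\delta,N_0>0$ and, for each $z$ with $|z|\ge N_0$, a stopping time $\sigma\ge1$ such that*

$$E_z[V(Z(\sigma))]\le V(z)-\delta E_z\int_0^\sigma(1+|Z(t)|^r)\,dt.\tag{3.4}$$

*Then the network is positive recurrent and $\sum_z|z|^r\pi(z)<\infty$.*

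*Proof.* Let $\Lambda=\{z:|z|<N_0\}$. Iterate $\sigma$ to obtain times $\sigma_n$, stopping when $Z(\sigma_n)\in\Lambda$. By (3.4), the sum of $V(Z(\sigma_n))$ and $\delta$ times the cost of $[0,\sigma_n]$ is a nonnegative supermartingale. Hence $\Lambda$ is reached, at expected cost at most $V(z)/\delta$.

From a state in the finite set $\Lambda$, run the network for one unit of time and then until it is in $\Lambda$. Since $|Z(t)|\le|z|+E(t)$, the expected cost of this trial is bounded. The network empties during the trial with probability bounded below. So the expected cost of emptying is finite from every state. Both conclusions now follow from the representation of $\pi$ as the normalized occupation measure of an excursion from the empty state. ∎

## 4. Main steps of the proof of Theorem 1.2

For any initial state, define

$$\begin{aligned}\tau_1&=\inf\{t\ge\sqrt N:\text{stations 1 and 2 are both empty}\},\\ \tau_2&=\inf\{t\ge\tau_1:Z_b(t)=0\},\qquad\sigma=\tau_2\wedge(3N/\varepsilon).\end{aligned}\tag{4.1}$$

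We call $[0,\sigma]$ a *cycle*. When cycles are iterated, each uses a fresh copy of the processes in (1.1). By the strong Markov property, this does not change the law of $Z$.

The first proposition says that one cycle either halves the population or makes the state clean.

**Proposition 4.1.** *For any $z$ with $N$ large, on $G$,*

$$\tau_1\le N/4,\qquad\sigma=\tau_2,\qquad|Z(\sigma)|\le4N/\varepsilon.$$

*Moreover, either $|Z(\sigma)|\le N/2$ or $Z(\sigma)$ is clean.*

The second describes a cycle that starts from a clean state.

**Proposition 4.2.** *Suppose $z$ is clean and $N$ is large. On $F_\pm$, the state $Z(\sigma)$ is clean, and*

$$\sigma=(\gamma\pm\tfrac18+O(\varepsilon))N,\qquad|Z(\sigma)|=(\gamma\pm\tfrac18+O(\varepsilon))N,\tag{4.2}$$

$$|Z(t)|\ge\varepsilon N/20\quad\text{for all }t\le\sigma,\tag{4.3}$$

$$|x(Z(\sigma))-2\varepsilon^4x|\le\Xi+O(h).\tag{4.4}$$

The proofs of these propositions, and of (3.1) and the lemmas in Section 2, use only that $d_1$ and $d_2$ each have mean $(2\gamma-\frac14)\varepsilon+O(\varepsilon^2)$. They therefore also apply to the network in Theorem 1.2(c).

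### Demonstration of Theorem 1.2

Set $s=1+r$, $s'=1+r'$ and

$$\varphi(p)=\tfrac12\big[(\gamma-\tfrac18)^p+(\gamma+\tfrac18)^p\big].$$

For fixed $p>1$, we have $\varphi(p)<1$ when $\gamma=\frac78$, and $\varphi(p)>1$ when $\gamma=1$. We can therefore choose $\gamma\in(\frac78,1)$ with $\varphi((s+s')/2)=1$. Since $\varphi$ is strictly convex and $\varphi(0)=1$,

$$\varphi(s)<1<\varphi(s').\tag{4.5}$$

**Positive recurrence and the finite moment.** Let $K\in(0,1]$ be chosen below, and set $K'=4(4/\varepsilon)^{s+1/8}$. Define

$$V(z)=\begin{cases}|z|^s+K|z|^{s-1/8}|x(z)|^{1/4}&\text{if }z\text{ is clean},\\ K'|z|^{s+1/8}&\text{otherwise}.\end{cases}$$

For clean $z$, we have $V(z)=N^s(1+Ky^{1/4})\le2N^{s+1/8}$. Hence $|z|^s\le V(z)\le K'|z|^{s+1/8}$ for all $z$.

We always have $|Z(\sigma)|\le N+E(3N/\varepsilon)$. By Lemma 2.1 and the Cauchy–Schwarz inequality,

$$E_z[V(Z(\sigma));G^c]=o(1).\tag{4.6}$$

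If $z$ is not clean, either alternative in Proposition 4.1 gives $V(Z(\sigma))\le\frac12V(z)$ on $G$. So $E_z[V(Z(\sigma))]\le\frac34V(z)$ for large $N$.

Now let $z$ be clean, and set $F=F_+\cup F_-$. By Proposition 4.1 and (3.2),

$$E_z[V(Z(\sigma));G\setminus F]\le K'(4N/\varepsilon)^{s+1/8}\,O(N^{-1/4})=o(N^s).\tag{4.7}$$

In the next three displays, $C$ depends only on $s$. By (3.2), (4.2) and $\min(\varepsilon y,1)\le(\varepsilon y)^{1/4}$,

$$E_z[|Z(\sigma)|^s;F]\le N^s\big(\varphi(s)+C\varepsilon+C(\varepsilon y)^{1/4}+o(1)\big).$$

By (4.2), (4.4), (3.3) and the subadditivity of $u\mapsto u^{1/4}$,

$$E_z\big[|Z(\sigma)|^{s-1/8}|x(Z(\sigma))|^{1/4};F\big]\le CN^s(\varepsilon y^{1/4}+1).$$

Adding these bounds to (4.6) and (4.7) gives

$$E_z[V(Z(\sigma))]\le N^s\big(\varphi(s)+C\varepsilon+CK+C(\varepsilon^{1/4}+\varepsilon)y^{1/4}+o(1)\big).$$

Set $\eta=(1-\varphi(s))/4$. Choose $K$ with $CK\le\eta$. Then take $\varepsilon$ so small that $C\varepsilon\le\eta$ and $C(\varepsilon^{1/4}+\varepsilon)\le K/2$. For all $z$ with $N$ large, clean or not, we obtain

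$$E_z[V(Z(\sigma))]\le(1-\eta)V(z).$$

Since $\sigma\le3N/\varepsilon$, the expected cost of a cycle is at most a constant times $N^s\le V(z)$. So (3.4) holds, and Proposition 3.2 gives positive recurrence and the finite moment in (a).

**The infinite moment.** By (4.5), there is a $\beta\in(0,\frac14)$ such that

$$\theta:=(\tfrac12-\beta)\big[(\gamma-\tfrac18-\beta)^{s'}+(\gamma+\tfrac18-\beta)^{s'}\big]>1.$$

By (3.3), there is an $L$, not depending on $\varepsilon$, with $P(\Xi>\frac14L\sqrt N)\le\beta/3$. Call a clean state *balanced* if $|x(z)|\le L\sqrt{|z|}$, and set

$$F'_\pm=F_\pm\cap\{\Xi\le\tfrac14L\sqrt N\}.$$

Take $\varepsilon$ small and then $M$ large, and suppose $z$ is balanced with $N>M$. By (3.2), $P(F'_\pm)\ge\frac12-\beta$. By (4.2) and (4.4), on $F'_\pm$ the state $Z(\sigma)$ is balanced and has at least $(\gamma\pm\frac18-\beta)N$ jobs. With $\psi(n)=(n^{s'}-M^{s'})_+$, it follows that

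$$E_z[\psi(|Z(\sigma)|);F'_+\cup F'_-]\ge\theta N^{s'}-M^{s'}\ge\theta\psi(N).\tag{4.8}$$

Start from a state $z$ with $z_{c_1}=z_{c_2}>M$ and no other jobs. Let $N_n$ be the population after $n$ cycles. Let $H_n$ be the event that each of the first $n$ cycles begins with more than $M$ jobs and has outcome $F'_+$ or $F'_-$. By (4.8),

$$E_z[\psi(N_n);H_n]\ge\theta^n\psi(N).$$

On $H_n\cap\{N_n>M\}$, the event $H_{n+1}$ has conditional probability at least $\frac12$. On $H_{n+1}$, the network has not emptied by the end of cycle $n+1$, by (4.3). That cycle lasts at least $N_n/2$, and the population stays above $\varepsilon N_n/20$ during it. If $\tau_0$ is the time to empty, then for every $n$,

$$E_z\int_0^{\tau_0}|Z(t)|^{r'}dt\ge\tfrac14(\varepsilon/20)^{r'}\theta^n\psi(N).$$

So this expectation is infinite.

An excursion from the empty state visits $z$ with positive probability. Indeed, the required jobs may all pass into the $b$ classes before any of them is served there, and then be served with no further arrivals. Hence $\sum_z|z|^{r'}\pi(z)=\infty$, which completes (a).

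**Divergence on the fluid scale.** Suppose $z_{b_1}\ge\frac34N$. On $G$, the class $b_1$ stays nonempty until time $N/2$, while $\tau_1\le N/4$. So $\sigma$ is the first time at which $Z_b=0$, and no job leaves the $c$ classes before $\sigma$. Hence

$$|Z(t)|\ge\tfrac34N+E(t)\ge\tfrac12(N+t),\qquad t\le\sigma.$$

By Proposition 4.1, $Z(\sigma)$ is clean. The initial jobs outside $b_1$ reduce its lead by at most $N/4$, and (2.1) gives $|E_1(\sigma)-E_2(\sigma)|\le3\varepsilon^4N+O(h)$. Writing $N_n$ and $x_n$ for the population and the lead after $n$ cycles, we have

$$\tfrac34N\le N_1\le4N/\varepsilon,\qquad x_1\ge N/3.$$

Fix $\theta_1\in(1,\gamma+\frac18)$, and take $\varepsilon$ small. Suppose the state after $n$ cycles is clean, with $x_n\ge N_n^{3/4}$. By Proposition 3.1 and Chebyshev's inequality, with probability $1-O(N_n^{-1/4})$ the next cycle has outcome $F_+$ and has $\Xi\le N_n^{5/8}$. By Proposition 4.2, it then lasts between $N_n$ and $2N_n$ and ends in a clean state, with

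$$\theta_1N_n\le N_{n+1}\le2N_n,\qquad x_{n+1}\ge\varepsilon^4x_n.\tag{4.9}$$

Let $n_*=\lfloor\delta_1\log N\rfloor$. If $\delta_1>0$ is small, (4.9) keeps $x_n\ge N^{7/8}$ and $N_n\le N^{9/8}$ for $n\le n_*$. In particular, it preserves $x_n\ge N_n^{3/4}$. So (4.9) holds for all $1\le n\le n_*$ with probability $1-O(N^{-1/4})\log N$.

On this event, the cycle that begins with $N_n$ jobs ends by time

$$3N/\varepsilon+2\sum_{j\le n}N_j,$$

which is at most a constant times $N_n$. By (4.3), $|Z(t)|\ge\delta(N+t)$ throughout the cycle, for a suitable $\delta>0$. The last of these cycles ends after time $\frac34\theta_1^{n_*-1}N$, which exceeds $N^{1+\delta}$ when $\delta$ is small. This proves (b).

**Transience after perturbation.** Give $d_1$ the mean $(1+\kappa)m_d$, and suppose $z$ is clean with $|x|\le\kappa N$. Then $W_1-W_2$ has mean

$$m_d(\kappa E[k_1]+2\varepsilon x)\ge\tfrac14m_d\kappa N,$$

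and its variance is at most a constant times $N$. The bound (3.3) is unchanged. So, with probability $1-O(N^{-1/4})$, the event $F_+$ occurs and $\Xi\le N^{5/8}$.

By Proposition 4.2, the network then does not empty during the cycle. It ends in a clean state with $|Z(\sigma)|\ge\theta_1N$ and $|x(Z(\sigma))|\le\kappa|Z(\sigma)|$. The failure probabilities are summable along a geometrically growing sequence. Starting from a large state with $z_{c_1}=z_{c_2}$ and no other jobs, the network therefore has positive probability of never emptying. Such states are accessible from the empty state, and (c) follows. ∎

## 5. Demonstration of Propositions 4.1 and 4.2

Both proofs are deterministic consequences of (2.1) and the priority rules.

*Proof of Proposition 4.1.* By Lemma 2.2(c), $\tau_1\le\sqrt N+O(\varepsilon N)\le N/4$. If $Z_b>0$ on $[\tau_1,t)$, with $t\le3N/\varepsilon$, then Lemma 2.2(b) gives

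$$t-\tfrac14N\le N+(1-\tfrac12\varepsilon)t+O(h).$$

This forces $t<3N/\varepsilon$. Hence $\sigma=\tau_2$, and $|Z(\sigma)|\le N+E(\sigma)\le4N/\varepsilon$.

No job leaves the $c$ classes during $[\tau_1,\tau_2]$, so the core stays empty. On this interval, the $a$ classes start empty, receive only external arrivals, and are served at rate $\varepsilon^{-2}$ whenever they are nonempty. Applying (2.1) from the last time at which they were empty gives $Z_a(\sigma)\le5N^{1/10}$. Since $Z_b(\sigma)=0$, the state $Z(\sigma)$ is clean if $|Z(\sigma)|>N/2$. ∎

*Proof of Proposition 4.2.* We follow the cycle through four stages.

*Stage 1: the batch is released.* Let $t_1$ be the first time at which $Z_c=0$. Since $z_a+z_b\le h$, Lemma 2.2(b) shows that, by any time $t\le t_1$, station 0 has served the $c$ classes for at least $\frac12\varepsilon t-O(h)$. So at least $t/(3\varepsilon^2)-O(h)$ jobs have left them.

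Each $d_i$ has therefore received at least $t/(9\varepsilon^2)-O(h)$ jobs, and has completed at most $t/\varepsilon+O(h)$. Consequently, there is a $t_0=O(h)$ such that

$$Z_{d_1}(t)>0\ \text{ and }\ Z_{d_2}(t)>0\qquad\text{for }t_0\le t\le t_1.\tag{5.1}$$

Only $O(h)$ services take place by time $t_0$, so $t_0<t_1$.

Let $v$ be the first time after $t_0$ at which $f_2$, $d_1$ and $e_1$ are all empty. By (5.1), $v>t_1$. The $a$ classes are not served on $[t_0,v)$, so only $O(h)$ jobs reach the $b$ classes before $v$. It follows that $t_1=O(\varepsilon^3N)$.

At time $t_1$, station 0 has just served a $c$ job, so it is entirely empty. It remains so until $v$. By time $t_1$, exactly $z_{c_i}+O(h)$ jobs have left $c_i$. Thus $d_i$ has received $k_i+O(h)$ jobs, requiring total service $W_i+O(h)$, and it receives no more before $v$.

*Stage 2: the race is decided.* Let $j$ be the index with the smaller $W_j$, and set $l=3-j$. So $j=2$ on $F_+$ and $j=1$ on $F_-$. Let $t_2$ be the first time after $t_0$ at which $d_1$ or $d_2$ is empty.

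Neither $e$ class is served on $[t_0,t_2)$, so the $f$ classes receive only $O(h)$ jobs before $t_2$. Each $d_i$ is therefore served for all but $O(h)$ of the time up to $t_2$. Since $W_l-W_j\ge N^{1/4}$, the class that empties is $d_j$, and

$$t_2=W_j+O(h).$$

At this time $f_l$ is empty and $e_j$ holds $k_j+O(h)$ jobs. The remaining work of $d_l$ is at least $\frac12N^{1/4}$, and by (3.1) it is $O(\varepsilon^2N)$.

Consider the period after $t_2$ during which both $d_l$ and $e_j$ are nonempty. One of them is at station 1, so $v$ has not been reached. The class $e_l$ is not served, $f_l$ stays empty, and station $j$ serves $e_j$ without interruption.

In the first $u$ time units of this period, $f_j$ receives at least $u/(2\varepsilon^2)-O(h)$ jobs and completes at most $3u/\varepsilon+O(h)$. So $f_j$ is nonempty after an initial time $O(h)$. Since $f_j$ has priority over $d_l$, the latter receives only $O(h)$ service and cannot empty. The period therefore ends when $e_j$ empties, at a time

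$$t_3=t_2+O(\varepsilon^2N),\qquad\text{with }Z_{f_j}(t_3)=(\tfrac12+O(\varepsilon))N.$$

On $F_-$, we have $j=1$, and so $v=t_3$.

On $F_+$, the classes $d_2$ and $e_2$ are empty from $t_3$ until $v$. Station 1 first finishes $f_2$, which takes time $\frac14\varepsilon N+O(\varepsilon^2N)$. It then finishes $d_1$ and $e_1$, which takes time $O(\varepsilon^2N)$. During this last period, $f_1$ receives $k_1+O(h)$ jobs and completes only $O(\varepsilon N)$.

Together with (3.1), this shows that, on $F_\pm$,

$$v=(\gamma\pm\tfrac18)\varepsilon N+O(\varepsilon^2N),\qquad Z_{f_1}(v)\ge N/3.\tag{5.2}$$

All external arrivals during $[t_0,v]$ are still in the $a$ classes. Since $\gamma-\frac18>\frac34$, this and Lemma 2.2(a) give

$$0.7\varepsilon N\le Z_a(v)=O(\varepsilon N).\tag{5.3}$$

The jobs in the core at time $v$ require at most

$$(\tfrac12+O(\varepsilon))\varepsilon N\tag{5.4}$$

further service there. Indeed, at most $N+O(h)$ of them must pass through the $f$ classes, and the remaining work in the $d$ and $e$ classes is $O(\varepsilon^2N)$.

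*Stage 3: station 0 resumes and the core empties.* By (5.2), $f_1$ is nonempty on $[v,v+\varepsilon N/10]$. During this interval $e_2$ is not served, so $f_2$ stays empty.

Let $u\le\varepsilon N/10$. At most $2u+O(h)$ jobs leave the $b$ classes during $[v,v+u]$, and only these can reach $d_1$ or $e_1$. So station 1 spends at most $O(\varepsilon)u+O(h)$ of this time on the core. If the $a$ classes have not emptied by time $v+u$, they have therefore sent at least $u/(3\varepsilon^2)-O(h)$ jobs to the $b$ classes.

This has two consequences. By (5.3) and Lemma 2.2(a), the $a$ classes empty at some time $t_4=v+O(\varepsilon^3N)$. Also, there is a $t_5=v+O(h)$ such that $Z_b>0$ on $[t_5,t_4]$.

By time $t_4$, at least $0.7\varepsilon N$ jobs have entered the $b$ classes since $v$. These classes complete at most $(1+2\varepsilon)u+O(h)$ jobs in time $u$. Hence

$$Z_b(t)>0\qquad\text{for }t_5\le t\le v+0.6\varepsilon N.\tag{5.5}$$

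By (5.5), only $O(h)$ jobs enter the core during $[v,v+0.6\varepsilon N]$. The $a$ classes require service $O(\varepsilon^3N)$ in this interval. Together with (5.4), this shows that stations 1 and 2 are simultaneously empty at some time before $v+0.6\varepsilon N$.

They are not both empty at any time in $[t_0,v+\varepsilon N/10]$, and $t_0\le\sqrt N\le v$. So $\tau_1$ lies in the interval in (5.5). It follows that $\sigma$ is the first time after $t_5$ at which $Z_b=0$.

*Stage 4: the next batch is formed.* No job leaves the $c$ classes between $t_5$ and $\sigma$. The total number of departures from $c_i$ during the cycle is therefore $z_{c_i}+O(h)$.

As in the proof of Proposition 4.1, at time $\sigma$ the core and the $b$ classes are empty, and $Z_a(\sigma)=O(h)$. So $f_i$ has completed $k_i+O(h)$ jobs, and

$$Z_{c_i}(\sigma)=E_i(\sigma)+\Phi_{f_ia_i}\big(k_i+O(h)\big)+O(h).\tag{5.6}$$

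Using $\sigma\le3N/\varepsilon$ and (2.1), we obtain

$$|Z(\sigma)|=\sigma+O(\varepsilon^3N).$$

On the other hand, the $b$ classes are served for time $\sigma-v+O(h)$ during $[v,\sigma]$, and they complete $|Z(\sigma)|+O(h)$ jobs. By (2.2),

$$\sigma-v=(1-\varepsilon)\sigma+O(\varepsilon^3N).$$

Thus $\sigma=v/\varepsilon+O(\varepsilon^2N)$, and (4.2) follows from (5.2). In particular, $|Z(\sigma)|>N/2$, so $Z(\sigma)$ is clean by Proposition 4.1.

For $t\le\varepsilon N/10$, the $f$ classes complete fewer than $N/2$ jobs by time $t$, so $|Z(t)|\ge N/2$. For $\varepsilon N/10\le t\le\sigma$, the bound on departures from the $c$ classes gives

$$|Z(t)|\ge E(t)-O(h)\ge\varepsilon N/20.$$

This proves (4.3).

Finally, subtract the two equations in (5.6). Since $\sigma\le2N$ and $k_i+O(h)\le2N$, the difference $x(Z(\sigma))-\varepsilon^3(k_1-k_2)$ is bounded in absolute value by the maxima in $\Xi$, plus $O(h)$. Also,

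$$|\varepsilon^3(k_1-k_2)-2\varepsilon^4x|\le|k_1-k_2-2\varepsilon x|,$$

which is the last term of $\Xi$. This proves (4.4). ∎
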